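\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{prop}{Proposition}
  \newtheorem{lemma}{Lemma}
  \newtheorem{cor}{Corollary}
\theoremstyle{definition}
  \newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Tn}{T_{\rm poly}^{(n)}}
\newcommand{\hatTn}{\hat T_{\rm poly}^{(n)}}
\newcommand{\tildeT}{\tilde T_{\rm poly}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Sym}{Sym}
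\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{The stable range for the cohomology of polyvector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the adjoint cohomology of the algebraic polyvector fields on $\R^n$ agrees with its stable limit, and is therefore given by graph cohomology, in all arities up to $2n-2$. This range is sharp for every even $n\geq 4$. We also give a spectral sequence of graphs for the unstable cohomology, and compute the whole cohomology for $n\leq 2$.
\end{abstract}
\maketitle

\section{Introduction}
Consider the polyvector fields $\Tn=\R[x^1,\dots,x^n,\xi_1,\dots,\xi_n]$, with $x^i$ even and $\xi_i$ odd. We regard the Schouten bracket as an odd, graded symmetric operation, so that the Chevalley cochains with values in a module $N$ are the linear maps $\Sym^k\Tn\to N$. The number $k$ is called the \emph{arity}. In this paper the index in $H^k$ is always the arity.

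Let $\Tpoly=\lim_\to\Tn$ and $\tildeT=\lim_\leftarrow\Tn$. A cochain in dimension $n+1$ restricts to one in dimension $n$ if we put $x^{n+1}=\xi_{n+1}=0$ in its values, and
\[
C(\Tpoly,\tildeT)=\lim_\leftarrow C(\Tn,\Tn).
\]
Building on work of M.~Kontsevich \cite{K}, T.~Willwacher computed the cohomology of this limit.

\begin{thm}[Willwacher \cite{W}]\label{thm:W}
\[
H(\Tpoly,\tildeT)=\mathbf S\Big(\R S[-2]\oplus\prod_{j\equiv1\,\mathrm{mod}\,4}\R W_j[-2]\oplus H(\GC)[-2]\Big)[2].
\]
\end{thm}
Here $\mathbf S$ denotes the completed symmetric algebra, $\GC$ is Kontsevich's graph complex, $W_j$ is the $j$-gon, and $S$ multiplies a polynomial of degree $d$ by $d-2$. The arity of a product of graphs is its number of vertices, with $S$ counted as one vertex.

Theorem \ref{thm:W} concerns the limit only. It does not say in which dimension a graph class becomes non-trivial, nor whether there are other classes in a given finite dimension. Our main result is the following.

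\begin{thm}\label{thm:main}
For every $n\geq1$ the restriction map
\[
H^k(\Tpoly,\tildeT)\to H^k(\Tn,\Tn)
\]
is bijective for $k\leq 2n-2$ and injective for $k=2n-1$.

If $n\geq4$ is even, it is not surjective for $k=2n-1$. If $n\geq3$ is odd, it is not surjective for $k=2n+1$.
\end{thm}
No bound is imposed on the number of edges, or on the order of the cochains as differential operators. For even $n\geq 4$ the theorem determines the first arity in which stability fails. For odd $n\geq3$ it shows that this arity is $2n-1$, $2n$ or $2n+1$, and we do not decide which.

\begin{rem}
The elements of weight $m$ of the Grothendieck-Teichm\"uller Lie algebra $\grt_1$ correspond to graph classes with $m+1$ vertices and $2m$ edges \cite{Wgrt}. Hence they inject into $H(\Tn,\Tn)$ for $m\leq 2n-2$. The whole of $\grt_1$ never injects. Indeed, it grows exponentially by Brown's theorem \cite{Br}, whereas the symmetric algebra on a positively graded space of polynomial growth, and hence the complex $C(\fg_n)$ below, grows subexponentially in the polynomial degree. So there is no stable range in terms of the cohomological degree of \cite{W}, in which $\grt_1$ has degree zero.
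\end{rem}

To describe what happens beyond the stable range, let $\sG$ be the complex of graphs whose vertices are at least trivalent. Tadpoles are allowed, and the graphs may be disconnected or empty. Let $\sG_{>n}\subset\sG$ be the subcomplex of linear combinations that act as zero on $\Tn$. Put $\sG_{>-1}=\sG$ and $\sG^{(r)}=\sG_{>r-1}/\sG_{>r}$. An explicit description of these spaces is given in \eqref{equ:Gr} below. For $0\leq r\leq n$ define the exterior algebra
\[
A_{n,r}=\Lambda\big[u_j : 1\leq j\leq n,\ \text{$j$ odd or $j>n-r$}\big],
\]
where $u_j$ has arity $2j-1$.

\begin{thm}\label{thm:ss}
For every $n$ there is a spectral sequence converging to $H(\Tn,\Tn)$ whose first page has a finite filtration by subcomplexes with quotients
\[
\R[S]\otimes\sG^{(r)}\otimes A_{n,r},\qquad r=0,1,\dots,n.
\]
The differential on these quotients is the graph differential.
\end{thm}

\begin{thm}\label{thm:plane}
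For $n=1$ and $n=2$ we have $H(\Tn,\Tn)=\R[S]\otimes\Lambda[W_1]$. In particular, every cocycle in $\GC$ becomes exact in dimension two.
\end{thm}

\begin{rem}
We are not aware of an earlier statement of a stable range for this cohomology. The invariant theory used in \cite{W} can be made to give a range of slope one, but graphs with $n+1$ vertices already satisfy relations in dimension $n$. Arity two has been studied as the deformation problem of the antibracket \cite{LS,KT}. In dimension two the flows of bivectors attached to the first few graph cocycles are known to be Poisson exact by direct computation, see \cite{KJS} and its references. Theorem \ref{thm:plane} gives this for all graph cocycles and all polynomial bivectors.
\end{rem}

The proof of Theorem \ref{thm:main} treats one pair of variables $(x^1,\xi_1)$ differently from the others. The others are handled in section \ref{sec:p}, by computing the cohomology of the quadratic polyvector fields with tensor coefficients. The distinguished pair is handled in section \ref{sec:van}, using a theorem of Sam, Snowden and Weyman \cite{SSW}. The two results are combined in section \ref{sec:proof}. Sections \ref{sec:unstable} and \ref{sec:plane} treat the unstable cohomology.

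\section{Recollection: graphs and invariant cochains}\label{sec:graphs}
All our complexes are defined over $\mathbb Q$, so we may extend scalars when convenient. We refer to \cite{Fuks} for relative cohomology and for the Hochschild-Serre spectral sequence of a Lie superalgebra. We write $\Sigma^\lambda$ for the Schur functor of a partition $\lambda$, and $[\lambda]$ for the corresponding representation of the symmetric group.

\subsection{Reduction to trivial coefficients}
Let $\fp_n\subset\Tn$ be the space of quadratic polynomials, called $\mathfrak{gsp}(2n)$ in \cite{W}. Let $\fn_n$ be spanned by the monomials of degree at least three, and put $\fg_n=\fp_n\ltimes\fn_n$.

The next lemma uses Shapiro's lemma, following a suggestion of the referee recorded in \cite[section 5]{W}.

\begin{lemma}\label{lem:shapiro}
Restricting the arguments to $\R\oplus\fg_n$ and evaluating at the origin gives an isomorphism
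\[
H(\Tn,\Tn)\cong\R[S]\otimes H(\fg_n),
\]
compatible with restriction from dimension $n+1$ to dimension $n$.
\end{lemma}
\begin{proof}
The space $\Tn$ is the direct sum of the finite dimensional eigenspaces of the Euler vector field, and the space of power series $\hatTn$ is their product. For either choice of coefficients the Chevalley complex splits into the cochains that preserve the eigenvalue and a complement on which the Euler field acts invertibly. The complement is acyclic by Cartan's formula, and the first summand is the same in both cases. So we may use the coefficients $\hatTn$.

Evaluation at the origin is a map of $(\R\oplus\fg_n)$-modules $\hatTn\to\R$. The linear polynomials span a complement of $\R\oplus\fg_n$ and act as the partial derivatives. By the Poincar\'e-Birkhoff-Witt theorem and Taylor's formula, $\hatTn$ is therefore coinduced from $\R$, and Shapiro's lemma gives the cohomology $H(\R\oplus\fg_n)$. The central summand $\R$ contributes a polynomial algebra on the cochain $f\mapsto-2f(0)$, which is the image of $S$.
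\end{proof}

Give a monomial of degree $d$ the \emph{weight} $d-2$. The complex $C(\fg_n)$ is the product of its weight components, and these are finite dimensional in each arity. From now on we work with one weight at a time. A graph with $k$ vertices and $l$ edges has weight $2l-2k$.

\subsection{The rank of a graph}
Let $V=V_n$ be the dual of the space of linear polynomials. It has even basis vectors $p_i$, spanning a space $U$, and odd basis vectors $\theta^i$, spanning $U^*$. The action on $V$ identifies $\fp_n$, after a change of parity, with the periplectic Lie superalgebra spanned by
\[
L_i^j=p_i\partial_{p_j}-\theta^j\partial_{\theta^i},\qquad
X_{ij}=p_i\partial_{\theta^j}-p_j\partial_{\theta^i},\qquad
Z^{ij}=\theta^i\partial_{p_j}+\theta^j\partial_{p_i}.
\]
The $L_i^j$ span $\gl_n$. The action preserves the tensor $\omega=\sum_i(p_i\otimes\theta^i+\theta^i\otimes p_i)$ and the odd antisymmetric pairing $\beta$ with $\beta(p_i,\theta^j)=-\beta(\theta^j,p_i)=\delta_i^j$.

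Let $E=\R^k$. Linear combinations of graphs with vertex set $\{1,\dots,k\}$ form the exterior algebra $\Lambda(\Sym^2E)$, generated by the edges $e_{ab}=e_{ba}$. The $k$-linear forms on $\Tn$ of finite order form the algebra
\[
\Sym(V\otimes E)=\bigoplus_\lambda\Sigma^\lambda V\otimes\Sigma^\lambda E.
\]
The action of graphs on polyvector fields, evaluated at the origin, is the $GL(E)$-equivariant algebra map
\begin{equation}\label{equ:ev}
\Lambda(\Sym^2E)\to\Sym(V\otimes E)^{\fp_n},\qquad e_{ab}\mapsto\sum_i(p_{i,a}\theta^i_b+p_{i,b}\theta^i_a).
\end{equation}

Let $\cQ$ be the set of partitions with Frobenius symbol $(s_1+1,\dots,s_r+1\,|\,s_1,\dots,s_r)$, where $s_1>\dots>s_r\geq0$. We call $r=\rk\lambda$ the \emph{rank}. Such a partition contains the rectangle $\rho_r\in\cQ$ with $r$ rows of length $r+1$. It is classical \cite[I.5]{Mac} that
\[
\Lambda(\Sym^2E)=\bigoplus_{\lambda\in\cQ}\Sigma^\lambda E,
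\quad\text{with highest weight vectors}\quad
h_\lambda=\prod_{a=1}^r\prod_{b=a}^{a+s_a}e_{ab}.
\]
So \eqref{equ:ev} is given by invariant vectors $\gamma_\lambda\in\Sigma^\lambda V_n$, for $\lambda\in\cQ$. They are compatible with the projections $V_{n+1}\to V_n$.

\begin{lemma}\label{lem:nonzero}
If $r=\rk\lambda\leq n$, then $\gamma_\lambda\neq0$.
\end{lemma}
\begin{proof}
Substitute $p_{i,a}=1$ for $i=a\leq r$ and $p_{i,a}=0$ otherwise. A factor $e_{ab}$ of $h_\lambda$ becomes $\theta^a_b+\theta^b_a$ if $b\leq r$, and $\theta^a_b$ if $b>r$. These odd elements are linearly independent, so their product is not zero.
\end{proof}

\section{The cohomology of \texorpdfstring{$\fp_n$}{p(n)}}\label{sec:p}
An odd element of the periplectic Lie superalgebra is a pair consisting of a symmetric matrix $Z$ and an antisymmetric matrix $X$. The invariant polynomials $c_j=\operatorname{tr}\Lambda^j(ZX)$ are cocycles in $C^{2j}(\fp_n,\gl_n)$. Transposition shows that $c_j=0$ for odd $j$. Taking $Z=1$ shows that the $c_j$ with $j$ even and $2\leq j\leq n$ are algebraically independent. They remain so in cohomology, since the differential of $C(\fp_n,\gl_n)$ is zero. Put
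\[
B=\R[c_2,c_4,\dots],\qquad B_m=B/(c_j:j>m)\ \text{ for } m\geq0,\qquad B_m=0\ \text{ for }m<0.
\]

\begin{prop}\label{prop:p}
If $\lambda\in\cQ$ has rank $r$, then $H(\fp_n,\gl_n;\Sigma^\lambda V)$ is generated by $\gamma_\lambda$ as a $B$-module, and is isomorphic to $B_{n-r}$. If $\lambda\notin\cQ$, it is zero.
\end{prop}

\begin{rem}
In arity zero this amounts to the fundamental theorems of periplectic invariant theory \cite{DLZ,Cou2}. For trivial coefficients see \cite{FL}, and for a related computation for $\gl(n|1)$ see \cite{Pim}. The operators $\Omega$ and $J_j$ used below come from \cite{BDE,Cou1}. The rule for moving particles is a form of the action of translation functors on Kac modules found in \cite{BDE}.
\end{rem}

\subsection{The operator \texorpdfstring{$\Omega$}{Omega}}
We work with finite dimensional $\fp_n$-modules that integrate to $GL_n$. This category has enough injectives. They are the summands of modules coinduced from $\gl_n$, see \cite[section 3.2]{BDE}. In particular they remain injective after tensoring with $V$, and they are free over $\Lambda\fx$, where $\fx\cong\Lambda^2U$ is the span of the $X_{ij}$. Fix an injective resolution $I$ of $\R$. Then $H(\fp_n,\gl_n;N)$ is the cohomology of $(I\otimes N)^{\fp_n}$, and $H(\fx;N)$ is that of $(I\otimes N)^\fx$.

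For a module $N$ define an operator on $N\otimes V$ by
\begin{align*}
\Omega(v\otimes p_l)&=\sum_jL_l^jv\otimes p_j-(-1)^{|v|}\sum_jX_{lj}v\otimes\theta^j,\\
\Omega(v\otimes\theta^l)&=\sum_jL_j^lv\otimes\theta^j+(-1)^{|v|}\sum_jZ^{lj}v\otimes p_j.
\end{align*}
It comes from an element of $\fp_n\otimes\End V$. For $N=V$ one checks on basis vectors that $\Omega=\sigma+\omega\beta$, where $\sigma$ is the graded flip. As $V$ is faithful, that element is invariant. Hence $\Omega$ commutes with $\fp_n$ for every $N$.

There is an exact sequence of $GL_n$-modules, natural in $N$,
\begin{equation}\label{equ:ses}
0\to N^\fx\otimes U\to(N\otimes V)^\fx\to N^\fx\otimes U^*,
\end{equation}
whose last map is onto if $N$ is injective.

\begin{lemma}\label{lem:omega}
The operator $\Omega$ acts on the sequence \eqref{equ:ses}. Consider an irreducible summand of $N^\fx$ of highest weight $\nu$. On the component of highest weight $\nu+\epsilon_i$ of its product with $U$, and on the component of highest weight $\nu-\epsilon_i$ of its product with $U^*$, the operator acts by the scalar $\nu_i-i+1$.
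\end{lemma}
\begin{proof}
On $N^\fx\otimes U$ we have $\Omega=\Omega_0:=\sum L_i^j\otimes L_j^i$. Next let $u=\sum v_l\otimes\theta^l+\sum w^l\otimes p_l$ be homogeneous and $\fx$-invariant. Then
\[
X_{ij}w^l=(-1)^{|w^l|}(\delta_i^lv_j-\delta_j^lv_i).
\]
So the coefficient of $\theta^j$ in $\Omega u$ is $\sum_lL_j^lv_l-(n-1)v_j$. In other words, $\Omega$ induces $-\Omega_0-(n-1)$ on $N^\fx\otimes U^*$. The quadratic Casimir element of $\gl_n$ has the eigenvalue $\sum_i\nu_i(\nu_i+n+1-2i)$. It follows that $\Omega_0$ equals $\nu_i-i+1$ on the first component in question, and $-\nu_i+i-n$ on the second.
\end{proof}

Let $J_j$ be the endomorphism of $V^{\otimes m}$ given by $\Omega$ on the first $j$ factors $V^{\otimes(j-1)}\otimes V$. Explicitly,
\begin{equation}\label{equ:J}
J_j=\sum_{i<j}\big(\sigma_{ij}+(\omega\beta)_{ij}\big).
\end{equation}
The $J_j$ commute, by naturality of $\Omega$. They lift to commuting endomorphisms of the resolution $I\otimes V^{\otimes m}$, by taking $N=I\otimes V^{\otimes(j-1)}$. Put $\cH_m=H(\fp_n,\gl_n;V^{\otimes m})$.

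\medskip
{\bf Claim 1:} For $m\geq1$ the operator $J_m$ is the identity on $\cH_m$.
\medskip

It suffices to show that $\Omega u=u$ for all $N$ and all $u\in(N\otimes V)^{\fp_n}$. The image of $u$ in $N^\fx\otimes U^*$ is $GL_n$-invariant. So it lies in components with $\nu=\epsilon_1$ and $i=1$, where the eigenvalue is $1$. Hence $\Omega u-u$ is an invariant of the form $\sum w^l\otimes p_l$. Applying $Z^{ll}$ and taking the coefficient of $\theta^l$ gives $w^l=0$. This proves Claim 1.

\subsection{Counting paths}
The content of the box in row $i$ and column $j$ of a Young diagram is $j-i$. Let $r\geq0$ and $m=r(r+1)$, and let $\ell_1,\dots,\ell_m$ be the contents of $\rho_r$, read row by row. Thus row $i$ contributes $1-i,2-i,\dots,r+1-i$.

\medskip
{\bf Claim 2:} In each arity, the joint generalized eigenspace of $J_1,\dots,J_m$ on $\cH_m$ for the eigenvalues $\ell_1,\dots,\ell_m$ has at most the dimension of $B_{n-r}$.
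\medskip

Encode a highest weight $\nu$ by $n$ particles at the distinct integers $\nu_i-i+1$. A \emph{step with label} $\ell$ moves a particle from $\ell$ to a vacant site $\ell\pm1$. Apply Lemma \ref{lem:omega} to $N=I\otimes V^{\otimes(j-1)}$ for $j=1,\dots,m$, and use the long exact sequences of \eqref{equ:ses}. We find that the multiplicity of $\nu$ in the generalized eigenspace of $H^b(\fx;V^{\otimes m})$ is at most the number of paths with labels $\ell_1,\dots,\ell_m$ that end at $\nu$ and start at a summand of
\[
H^b(\fx;\R)=\Sym^b(\Lambda^2U^*)=\bigoplus_\alpha(\Sigma^\alpha U)^*.
\]
Here $\alpha$ runs over the partitions of $2b$ with even columns. Filtering the relative cochains by their degree in the symmetric matrix gives a spectral sequence
\[
\big(\Sym^a(\Sym^2U)\otimes H^b(\fx;V^{\otimes m})\big)^{GL_n}\Rightarrow\cH_m^{a+b},
\]
compatible with the $J_j$. So only those paths matter that end at some $(\Sigma^{\alpha'}U)^*$, with $\alpha'$ a partition of $2a$ with even rows. In particular all particles start and end at sites $\leq0$.

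Number the particles from the right. We show by induction on $i\leq r$ that particle $i$ starts at $1-i$, that all steps in row $i$ are forced, and that after this row the first $i$ particles occupy $r-i,\dots,r-2i+1$ while the others have not moved.

Before row $i$ the first $i-1$ particles occupy $r-i+1,\dots,r-2i+3$. The first label is $1-i$, so particle $i$ must exist and be at that site. It has to move to the right until it reaches $r-2i+2$, because otherwise the next label finds no particle. The first $i$ particles are now adjacent. The remaining labels of the row address the particles $i,i-1,\dots,1$ in turn. Each of the particles $i,\dots,2$ is blocked on the right and moves to the left. Particle $1$ also moves to the left, for otherwise it would be at $r-i+2>0$, beyond all later labels, and would stay there. This completes the induction.

After row $r$ the particles are back where they started. So there is no path if $r>n$. If $r\leq n$, there is at most one path for each partition $\alpha=\alpha'$ with even rows, even columns and at most $n-r$ rows, and it contributes in arity $|\alpha|$. Such a partition is built from $2\times2$ squares in at most $\lfloor(n-r)/2\rfloor$ rows. The generating function of these partitions is the Hilbert series of $B_{n-r}$. This proves Claim 2.

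\subsection{The proof of Proposition \ref{prop:p}}
Let $\lambda\in\cQ$ have rank $r\leq n$. Restrict to the copy of $\fp_{n-r}$ in the last $n-r$ pairs of variables, and project $V_n\to V_r$. This maps $B\gamma_\lambda$ onto
\[
B_{n-r}\otimes\gamma_\lambda\subset H(\fp_{n-r},\gl_{n-r})\otimes\Sigma^\lambda V_r.
\]
By Lemma \ref{lem:nonzero} we get a surjection of $B$-modules
\begin{equation}\label{equ:lower}
B\gamma_\lambda\to B_{n-r}.
\end{equation}
For $r>n$ there is such a surjection trivially.

By Schur-Weyl duality $\cH_m=\bigoplus_{|\lambda|=m}H(\fp_n,\gl_n;\Sigma^\lambda V)\otimes[\lambda]$. Let $\cH'_m\subset\cH_m$ be the sum of the subspaces $B\gamma_\lambda\otimes[\lambda]$ with $\lambda\in\cQ$. For even $m$ it is the $B$-span of the permutations of $\omega^{\otimes m/2}$, and for odd $m$ it is zero. We prove by induction on $m$ that $\cH'_m=\cH_m$, and that \eqref{equ:lower} is bijective for $\lambda=\rho_r$ when $m=r(r+1)$.

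Suppose first that $m=r(r+1)$. The contractions $\beta_{ij}$ vanish on $\gamma_{\rho_r}\otimes[\rho_r]$. Indeed, $\beta$ is antisymmetric, so by Pieri's rule the image can only have the type obtained from $\rho_r$ by removing a vertical domino. There is no such type for $r\leq1$. For $r\geq2$ it is not in $\cQ$, so it does not occur in $\cH_{m-2}=\cH'_{m-2}$. By \eqref{equ:J} the $J_j$ therefore act on $\gamma_{\rho_r}\otimes[\rho_r]$ as the Jucys-Murphy elements $\sum_{i<j}\sigma_{ij}$. These have a joint eigenvector $v$ with eigenvalues $\ell_1,\dots,\ell_m$. Comparing \eqref{equ:lower} with Claim 2, we see that $Bv\cong B_{n-r}$, and that $Bv$ is the entire generalized eigenspace. Hence these eigenvalues do not occur in $\cH_m/\cH'_m$.

Now let $m\geq1$ be arbitrary. By induction $\cH'_m$ contains the images of the operators $(\omega\beta)_{ij}$. So the $J_j$ act on $\cH_m/\cH'_m$ as the Jucys-Murphy elements. The eigenvalues of the last of these on $[\lambda]$ are the contents of the removable boxes of $\lambda$. By Claim 1, any constituent of $\cH_m/\cH'_m$ is thus of the form $[\rho_r]$. We have just excluded this, so $\cH'_m=\cH_m$.

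Finally let $\lambda\in\cQ$ have rank $r$. Then $h_{\rho_r}$ divides $h_\lambda$, so every element of $B$ that kills the class of $\gamma_{\rho_r}$ kills that of $\gamma_\lambda$. Hence \eqref{equ:lower} is bijective for all $\lambda$.\hfill\qed

\begin{cor}\label{cor:abs}
If $\lambda\in\cQ$ has rank $r\leq n$, then $H(\fp_n;\Sigma^\lambda V)\cong\gamma_\lambda\otimes A_{n,r}$, naturally for module maps between Schur functors of the same rank. For all other $\lambda$ this cohomology is zero.
\end{cor}
\begin{proof}
Up to non-zero factors, the $c_j$ are the Chern forms of the projection $\fp_n\to\gl_n$. Sending $u_j$ to the corresponding Chern-Simons form gives the usual map
\[
C(\fp_n,\gl_n;N)\otimes\Lambda[u_1,\dots,u_n]\to C(\fp_n;N),\qquad du_j=c_j.
\]
It is a quasi-isomorphism, since it is bijective on the first page of the Hochschild-Serre spectral sequence for $\gl_n$. This gives the vanishing statement. In the remaining case consider the subcomplex involving only the $u_j$ with $j$ even and $j\leq n-r$. The corresponding $c_j$ form a regular sequence in $B_{n-r}$, so its cohomology is $\R\gamma_\lambda$. Filter the whole complex by the arity in this tensor factor. The second page is the single column $\gamma_\lambda\otimes A_{n,r}$.
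\end{proof}

\section{A vanishing result}\label{sec:van}
Let $z$ be an even variable and $\zeta$ an odd one. For a vector space $Y$ extend the Schouten bracket of $\R[z,\zeta]$ linearly over $\Sym Y$. The elements of total degree at least two form a subalgebra in which $\Sym^2Y$ is central. Define
\[
\fq(Y)=\big(\R[z,\zeta]\otimes\Sym Y\big)^{\geq2}\big/\Sym^2Y.
\]

\begin{prop}\label{prop:van}
Let $r\geq1$ and $\lambda_r\geq r+1$. If $\Sigma^\lambda Y$ occurs in $H_k(\fq(Y))$, then $k\geq2r$.
\end{prop}

We will use the abelian subalgebra $\fa=\zeta\,\Sym^2Y$, whose element $\zeta f$ acts as $f\partial_z$.

\subsection{Littlewood complexes}
For $f\in\Sym^2Y$ let $f^{(a)}$ denote multiplication by $f$ on the $a$-th factor of $(\Sym Y)^{\otimes m}$. Let
\[
K(m)=\Lambda(\Sym^2Y)\otimes(\Sym Y)^{\otimes m}
\]
be the Koszul complex of the operators $\sum_af^{(a)}$. Its $GL(Y)$-multiplicity spaces are the Littlewood complexes of the orthogonal group $O(m)$. Recall that a border strip is a connected skew diagram with at most one box on each diagonal. We need the following part of the modification rule for the orthogonal groups.

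\begin{thm}[Sam, Snowden and Weyman {\cite[section 4]{SSW}}]\label{thm:SSW}
Let $m\geq1$, and suppose that $\Sigma^\lambda Y$ occurs in $H_b(K(m))$. Then one can successively remove from $\lambda$ border strips $R_1,\dots,R_s$, where $s\geq0$ and each $R_i$ meets the first column, such that at most $m$ boxes remain in the first two columns and
\[
b=\sum_i\big(\text{number of columns of $R_i$}\,-1\big).
\]
\end{thm}

\begin{lemma}\label{lem:little}
Suppose that $\Sigma^\lambda Y$ occurs in $H_b(K(m))$ and that $\lambda_r\geq r+1$. If $m\geq1$ or $\lambda_r\geq r+2$, then $m+b\geq2r$.
\end{lemma}
\begin{proof}
If $m=0$, then $2b=|\lambda|\geq r(r+2)\geq4r-1$, so $b\geq2r$. We may therefore assume that $1\leq m<2r$.

The partition that remains in Theorem \ref{thm:SSW} cannot contain the box $(r,2)$. So the box $(r,r+1)$ lies in one of the strips, and this strip contributes at least $r$ to $b$. If $m\geq r$ we are done. Otherwise $r\geq2$ and $m<2(r-1)$, and for the same reason the box $(r-1,r)$ lies in a strip. The two boxes are on the same diagonal, so the two strips are different. Hence $b\geq r+(r-1)$ and $m+b\geq2r$.
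\end{proof}

\begin{lemma}\label{lem:M}
Let $M$ be the $\fa$-module $\R[z]\otimes\Sym Y$, and let $m\geq1$. If $\Sigma^\lambda Y$ occurs in $H_j(\fa;M^{\otimes m})$ and $\lambda_r\geq r+1$, then $m+j\geq2r$.
\end{lemma}
\begin{proof}
The chain complex is the Koszul complex of the operators $\sum_af^{(a)}\partial_{z_a}$. Take the multiplicity space of $\Sigma^\lambda Y$ and then the graded dual. This is a bounded cochain complex $F$, in degrees $\geq0$, of finitely generated free modules over $\R[q_1,\dots,q_m]$, where $q_a$ is the transpose of $\partial_{z_a}$.

We argue as in the acyclicity lemma of Peskine and Szpiro. We may assume that $j$ is minimal with $H^j(F)\neq0$. Localize at an associated prime $\mathfrak P$ of $H^j(F)$, of height $h$ and with residue field $\kappa$. The local ring is regular of dimension $h$. So $\Tor_{>h}(-,\kappa)$ vanishes, and $\Tor_h(-,\kappa)$ is the socle. The hyper-Tor spectral sequence then gives
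\[
H^{j-h}(F\otimes\kappa)=\Tor_h\big(H^j(F)_{\mathfrak P},\kappa\big)\neq0.
\]
In particular $j\geq h$.

Let $i$ be the number of the $q_a$ that lie in $\mathfrak P$. Then $i\leq h$ and $i\leq m$. If $i\geq r$, then $m+j\geq2r$ and we are done, so let $i<r$. Over $\bar\kappa$ we can absorb each non-zero $q_a$ by rescaling the $a$-th copy of $Y$ by a square root of it. So $F\otimes\bar\kappa$ is dual to the multiplicity space of $\Sigma^\lambda Y$ in $K(m-i)\otimes(\Sym Y)^{\otimes i}$, with scalars extended to $\bar\kappa$. By Pieri's rule, $H_{j-h}(K(m-i))$ contains some $\Sigma^\nu Y$ with
\[
\nu_{r-i}\geq\lambda_r\geq r+1.
\]
Lemma \ref{lem:little} applies to $\nu$, with $m-i$ and $r-i$ in place of $m$ and $r$. Indeed, for $i=0$ we have $m-i\geq1$, and for $i\geq1$ we have $\nu_{r-i}\geq(r-i)+2$. We obtain $(m-i)+(j-h)\geq2(r-i)$, and so $m+j\geq2r+h-i\geq2r$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:van}}
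Grade $M$ by giving $z$ degree two and $Y$ degree one. The action of $\fa$ preserves this grading. We have $M_0=\R$, $M_1=Y$ and $M_2=\R z\oplus\Sym^2Y$. Therefore
\[
\fq(Y)/\fa=M_{\geq3}\oplus\zeta\big(M_1\oplus M_2/\Sym^2Y\oplus M_{\geq3}\big).
\]
Since $M_2/\Sym^2Y\cong M_0$, this is a direct summand of $M\oplus\zeta M$, equivariantly for $\fa$ and $GL(Y)$. Hence $\Sym^m(\fq(Y)/\fa)$ is a summand of a sum of copies of $M^{\otimes m}$.

Consider the Hochschild-Serre spectral sequence
\[
H_j\big(\fa;\Sym^m(\fq(Y)/\fa)\big)\Rightarrow H_{m+j}(\fq(Y)).
\]
The element $z\zeta\in\fq(Y)$ acts on it semisimply, and acts as zero on the limit. On the term $\Lambda^j\fa$ with $m=0$ it acts by $-j$. So the terms with $m=0$ contribute only the trivial representation of $GL(Y)$. The terms with $m\geq1$ are covered by Lemma \ref{lem:M}.\hfill\qed

\section{The proof of stability}\label{sec:proof}
In this section we prove the first statement of Theorem \ref{thm:main}. Call a map of graded vector spaces \emph{$n$-stable} if it is bijective in degrees $\leq2n-2$ and injective in degree $2n-1$. An $n$-stable map of cochain complexes is also $n$-stable on cohomology. So a map of first quadrant spectral sequences that is $n$-stable on some page, for the total degree, is $n$-stable on the limits.

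Write $z=x^1$ and $\zeta=\xi_1$. Let $\gl_{n-1}\subset\fp_{n-1}\subset\fg_n$ and $V_{n-1}$ refer to the remaining $n-1$ pairs of variables.

\medskip
{\bf Claim 3:} The restriction $H(\fg_{n+1},\gl_n)\to H(\fg_n,\gl_{n-1})$ is $n$-stable.
\medskip

The Chevalley chains of $\fq(Y)$ form a complex of Schur functors in $Y$, which we may evaluate on the super vector space $V_{n-1}^*$. Dually,
\[
C\big(\fq(V_{n-1}^*)\big)=\bigoplus_\lambda\Sigma^\lambda V_{n-1}\otimes D_\lambda,
\]
where the complexes $(D_\lambda,d')$ do not depend on $n$. By Proposition \ref{prop:van},
\begin{equation}\label{equ:D}
H^k(D_\lambda)=0\qquad\text{for $\lambda\in\cQ$ and $k<2\rk\lambda$.}
\end{equation}

As a $\fp_{n-1}$-module, $\fg_n=\fp_{n-1}\oplus\fq(V_{n-1}^*)$. Filter $C(\fg_n,\gl_{n-1})$ by the number of arguments in the second summand. By Proposition \ref{prop:p}, the first page of this Hochschild-Serre spectral sequence is
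\[
\cE_1(n)=\bigoplus_{\lambda\in\cQ}B_{n-1-\rk\lambda}\otimes D_\lambda.
\]
Its differential is dual to the bracket of two elements of the second summand, taken modulo $\fp_{n-1}$. The bracket is the sum of a term that differentiates in $z,\zeta$ and a term that differentiates in the other variables. Accordingly the differential is $d'+d''$, where $d''$ raises $|\lambda|$ by two.

Restriction preserves the $c_j$ and the $\gamma_\lambda$. So $\cE_1(n+1)\to\cE_1(n)$ is surjective, with kernel
\[
\bigoplus_{r\geq0}\ \bigoplus_{\lambda\in\cQ,\ \rk\lambda=r}\ker\big(B_{n-r}\to B_{n-1-r}\big)\otimes D_\lambda.
\]
The first factor lives in arities $\geq2(n-r)$. By \eqref{equ:D} the cohomology of the second lives in arities $\geq2r$. Filter the kernel by $|\lambda|$. This filtration is finite in each weight and arity, and its associated graded has the differential $d'$. It follows that the kernel has no cohomology in total arity below $2(n-r)+2r=2n$. By the long exact sequence, $\cE_2(n+1)\to\cE_2(n)$ is $n$-stable. This proves Claim 3.

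\medskip
{\bf Claim 4:} The restriction $H(\fg_{n+1})\to H(\fg_n)$ is $n$-stable.
\medskip

In weight zero this is the map $H(\fp_{n+1})\to H(\fp_n)$. By Corollary \ref{cor:abs} it is the map $A_{n+1,0}\to A_{n,0}$ that fixes the $u_j$ with $j\leq n$. It is bijective in arities $\leq2n$.

In positive weight we use the Hochschild-Serre spectral sequence for the subalgebra $\gl_{n-1}$, which acts reductively. Its second page is
\[
H^a(\fg_n,\gl_{n-1})\otimes H^b(\gl_{n-1})\Rightarrow H^{a+b}(\fg_n).
\]
Positive weight forces $a\geq1$. So in total arity $\leq2n-1$ only $b\leq2n-2$ occurs, and for such $b$ the map $H^b(\gl_n)\to H^b(\gl_{n-1})$ is bijective. Claim 4 now follows from Claim 3.

By Lemma \ref{lem:shapiro} and Claim 4, restriction of the adjoint cohomology from any dimension $n'\geq n$ to dimension $n$ is $n$-stable. The tower of complexes $C(\Tn,\Tn)$ has surjective maps, and in each arity its cohomology is eventually constant. So there is no $\lim^1$ term, and $H^k(\Tpoly,\tildeT)$ is this constant value. This proves the first statement of Theorem \ref{thm:main}.\hfill\qed

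\section{The unstable cohomology}\label{sec:unstable}
\subsection{The proof of Theorem \ref{thm:ss}}
Let $\sG_\lambda^k$ be the space of $\mathbb S_k$-invariants in the sum of those torus weight spaces of $\Sigma^\lambda\R^k$ whose entries are all at least three. Then
\[
C^k(\fn_n)=\bigoplus_\lambda\Sigma^\lambda V_n\otimes\sG^k_\lambda,\qquad\sG^k=\bigoplus_{\lambda\in\cQ}\sG^k_\lambda.
\]
The chain map $\sG\to C(\fn_n)$ is given by the vectors $\gamma_\lambda$. By Proposition \ref{prop:p}, $\gamma_\lambda$ vanishes exactly if $\rk\lambda>n$. Thus
\begin{equation}\label{equ:Gr}
\sG^{(r)}\cong\bigoplus_{\lambda\in\cQ,\ \rk\lambda=r}\sG_\lambda.
\end{equation}

By Corollary \ref{cor:abs}, the Hochschild-Serre spectral sequence for the subalgebra $\fp_n\subset\fg_n$ has the first page
\[
H\big(\fp_n;C(\fn_n)\big)=\bigoplus_{r=0}^n\sG^{(r)}\otimes A_{n,r}.
\]
Its differential is induced by that of $C(\fn_n)$, which inserts a copy of $\omega$. By Pieri's rule this has components $\Sigma^\lambda V\to\Sigma^\mu V$ only for $\mu\supset\lambda$, so it does not lower the rank. By the naturality in Corollary \ref{cor:abs}, the part that preserves the rank is the differential of $\sG^{(r)}$ tensored with the identity. Now apply Lemma \ref{lem:shapiro}.\hfill\qed

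\medskip
The complex $\sG^{(0)}$ is spanned by the empty graph. Furthermore $\sG^{(1)}=0$. Indeed, the Euler field has only positive eigenvalues on $\fn_1$, so $C(\fn_1)$ has no invariants of positive arity.

\subsection{Sharpness of the stable range}
We evaluate the above spectral sequence in weight four. A non-zero graph of this weight has $k$ vertices and $k+2$ edges, none of them repeated. Hence $k=3$ or $k=4$.

For $k=3$ the only graph is the path with a tadpole at each vertex. For $k=4$ the graph is trivalent. It is the tetrahedron, or the star with a tadpole at each of its three leaves, or a pair of dumbbells. The last one vanishes by an odd symmetry, and the other three graphs have only even symmetries. The differential of the path is a non-zero multiple of the star. So in weight four $H(\sG)$ is spanned by the tetrahedron.

Rank $r$ requires at least $r(r+1)/2$ edges. So only ranks $\leq3$ occur, and rank three occurs only for $k=4$ and $\lambda=\rho_3$. The weight space $(3,3,3,3)$ of
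\[
\Sigma^{\rho_3}\R^4\cong{\det}^4\otimes\Sym^4(\R^4)^*
\]
is spanned by a single vector $\tau$, which is $\mathbb S_4$-invariant.

The tetrahedron has a non-zero coefficient in $\tau$. To see this, let $E_0\subset\R^4$ be the hyperplane of vectors with coordinate sum zero. The line $\Lambda^6(\Sym^2E_0)$ is a $GL_4$-translate of $\R h_{\rho_3}$, so its component of weight $(3,3,3,3)$ lies in $\R\tau$. The space $\Sym^2E_0$ contains no non-zero combination of the $e_{aa}$, so it projects isomorphically onto the span of the six $e_{ab}$ with $a<b$. The determinant of this projection is the coefficient in question.

Thus in weight four the inclusion $\sG^{(3)}=\R\tau\to\sG$ is a quasi-isomorphism. As $\sG^{(0)}$ and $\sG^{(1)}$ vanish in this weight, $\sG^{(2)}$ is acyclic there. For $n\geq3$ the second page is therefore a single column, and
\begin{equation}\label{equ:weight4}
H(\fg_n)_{\text{weight }4}\cong\R\tau\otimes A_{n,3},
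\end{equation}
with $\tau$ in arity four.

In the limit $n\to\infty$ only the generators $u_j$ with $j$ odd remain in \eqref{equ:weight4}. Let $j$ be the smallest even index that occurs in $A_{n,3}$. Then in arity $4+(2j-1)$ the dimension of \eqref{equ:weight4} exceeds the stable one. For even $n\geq4$ we have $j=n-2$, and this arity is $2n-1$. For odd $n\geq3$ we have $j=n-1$, and it is $2n+1$. In view of Lemma \ref{lem:shapiro}, this completes the proof of Theorem \ref{thm:main}.\hfill\qed

\section{The cohomology in dimensions one and two}\label{sec:plane}
We prove Theorem \ref{thm:plane}. For $n\leq2$ we have $H(\fp_n)=A_{n,0}=\Lambda[u_1]$, and $u_1$ is a multiple of the image of $W_1$. So we must show that $H(\fg_n)$ vanishes in positive weight. For $n=1$ this follows from Theorem \ref{thm:ss}, because $\sG^{(1)}=0$.

Let $n=2$, and let $C$ be the free graded commutative algebra on generators dual to the monomials of $\fg_2$, with the Chevalley differential. Give each generator the \emph{charge}
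\[
(\deg_{x^1}-\deg_{\xi_1},\ \deg_{x^2}-\deg_{\xi_2})
\]
of its monomial, and call the sum of the two entries the total charge. By Cartan's formula only charge $(0,0)$ contributes to the cohomology. We fix a positive weight. Below, acyclic means acyclic in this weight and in charge $(0,0)$.

Let $t$, $t_1$, $t_2$ be the even generators dual to $\xi_1\xi_2$, $x^1\xi_1\xi_2$, $x^2\xi_1\xi_2$. They are the only generators of negative total charge. It suffices to prove the next two claims.

\medskip
{\bf Claim 5:} The complex $C[t^{-1}]$ is acyclic.
\medskip

For fixed weight, charge and arity this complex is finite dimensional. Indeed, the weight bounds the generators of positive weight, and there are only finitely many odd generators of weight zero. The arity and the total charge then determine the exponent of $t$ and the number of factors dual to quadratic functions.

So we may pass to the leading part of the differential, which raises the exponent of $t$ by one. It is $t$ times the transpose of $[\xi_1\xi_2,-]$. On $\fn_2$ this operator is the de Rham differential, which is exact. By the K\"unneth formula there is no cohomology in positive weight. This proves Claim 5.

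\medskip
{\bf Claim 6:} The complex $C[t^{-1}]/C$ is acyclic.
\medskip

Since $dt$ is divisible by $t$, we can filter by the order of the pole. We have to show that $N=t^{-m}C/t^{-m+1}C$ is acyclic for each $m\geq1$. A monomial with negative exponents in all of $t,t_1,t_2$ has positive total charge. So in charge $(0,0)$ the sequence
\[
0\to N\to N[t_1^{-1}]\oplus N[t_2^{-1}]\to N[t_1^{-1},t_2^{-1}]\to0
\]
is exact. By symmetry it is enough to treat $N[t_1^{-1}]$ and $N[t_1^{-1},t_2^{-1}]$.

These two complexes are finite dimensional for fixed weight and charge. Indeed, the sum of weight and total charge is positive on all generators of $C/tC$, except for $t_1$, $t_2$ and the four odd generators dual to $\gl_2$, on which it is zero. The exponents of $t_1$ and $t_2$ are then determined by the charge.

So we may pass to the part of the differential that raises the exponent of $t_1$. It is $t_1$ times the transpose of $[x^1\xi_1\xi_2,-]$, and it preserves the first charge of each generator. The generators of $C/tC$ with negative first charge are dual to $(x^2)^a\xi_1$ and $(x^2)^a\xi_1\xi_2$, for $a\geq1$. We have
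\[
[x^1\xi_1\xi_2,(x^2)^a\xi_1]=\pm(x^2)^a\xi_1\xi_2.
\]
Hence these generators span a tensor factor, over $\R[t_1^{\pm1}]$, that is the de Rham complex of an affine space, or of the complement of the hyperplane $t_2=0$ in it. Its cohomology has first charge zero. The other generators have first charge $\geq0$, and $t^{-m}$ has first charge $m>0$. So there is no cohomology in charge $(0,0)$. This proves Claim 6 and Theorem \ref{thm:plane}.\hfill\qed

\end{document}
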